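# Locally finite modules over connected Hopf algebras and Ore extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which connected Hopf algebras of finite Gelfand–Kirillov dimension, over an algebraically closed field of characteristic zero, have the property that injective hulls of locally finite modules are locally finite. They are exactly those whose finite-dimensional simple modules are one-dimensional, and exactly those that are iterated differential operator rings. We also prove this property for every Ore extension $R[x;\sigma,\delta]$ of a commutative Noetherian algebra. This settles two problems left open by Hatipoğlu and Lomp.

## 1. Introduction

Modules are left modules, and $E_A(V)$ denotes an injective hull. A $k$-algebra $A$ has property **(EC)** if essential extensions of locally finite $A$-modules are locally finite.

An ideal $J$ has the **Artin–Rees (AR) property** if, for every finitely generated module $M$ and submodule $N$, there is a $p$ with $J^pM\cap N\subseteq JN$. This holds when the Rees ring $\mathcal R(J)=\bigoplus_{p\ge0}J^pt^p$ is Noetherian [GW, Lemma 13.2].

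### Previously known results

Group algebras of polycyclic-by-finite groups have (EC) [Do1, Mu]. For a finite-dimensional Lie algebra $\mathfrak g$ in characteristic zero, $U(\mathfrak g)$ has (EC) if and only if $\mathfrak g$ is solvable (Donkin [Do2], Dahlberg [Da], Feldvoss [F]).

Hatipoğlu and Lomp [HL] proved the following for a Noetherian algebra $A$.

* (EC) is equivalent to injectivity of the finite dual $A^\circ$. It is also equivalent to local finiteness of $E_A(V)$ for all finite-dimensional simple $V$.
* For a Hopf algebra with bijective antipode, it suffices to test $V=k$.
* (EC) holds if each cofinite maximal ideal contains an AR ideal with affine PI quotient, or a polynormal ideal whose quotient has (EC).

They could not decide (EC) in the following two cases.

1. *Iterated Hopf Ore extensions $k[x_1][x_2;\delta_2]\cdots[x_n;\delta_n]$.* By Zhou–Shen–Lu [ZSL], these include all connected graded Hopf algebras of finite GK dimension. In [HL, §4.1.3], (EC) is obtained only under an additional triangularity hypothesis.
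2. *Mixed Ore extensions $R[x;\sigma,\delta]$ with $R$ commutative Noetherian.* The cases treated in [HL, §3] are $\sigma=\mathrm{id}$, $\delta=0$, $R=k[y]$, and Hopf Ore extensions of domains.

I know of no later solution of either problem, although I could not search the literature.

### New results

A Hopf algebra is *connected* if its coradical is $k$. No grading is assumed.

**Theorem A.** *Let $k$ be algebraically closed of characteristic zero. Let $H$ be a connected Hopf algebra of finite GK dimension, and let $I$ be the ideal generated by all commutators. The following are equivalent.*

1. *$H$ has (EC), that is, $H^\circ$ is an injective $H$-module.*
2. *$E_H(k)$ is locally finite.*
3. *Every finite-dimensional simple $H$-module is one-dimensional.*
4. *Every prime ideal of $H$ is completely prime.*
5. *As an algebra, $H$ is an iterated differential operator ring $k[z_1][z_2;\partial_2]\cdots[z_s;\partial_s]$.*
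6. *$\bigcap_p I^p=0$.*
7. *$\mathcal R(I)$ is Noetherian.*
8. *$I$ has the AR property.*

Thus, in this class, the sufficient Artin–Rees condition of [HL] is also necessary, and one canonical ideal always serves. The cocommutative case of Theorem A recovers the Donkin–Dahlberg–Feldvoss theorem. The class also contains all iterated Hopf Ore extensions of $k$ [BOZZ], and algebras not isomorphic to any enveloping algebra [BGZ].

**Theorem B.** *Let $R$ be a commutative Noetherian algebra over any field $k$. Let $\sigma$ be a $k$-algebra automorphism and $\delta$ a $k$-linear $\sigma$-derivation of $R$. Then $R[x;\sigma,\delta]$ has (EC), and its commutator ideal has a Noetherian Rees ring.*

**Corollary C.** *Let $k$ be algebraically closed of characteristic zero.*

*(a) Every iterated Hopf Ore extension $k[x_1][x_2;\delta_2]\cdots[x_n;\delta_n]$ has (EC). So does every connected graded Hopf algebra of finite GK dimension.*

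*(b) Let a polycyclic-by-finite group $\Gamma$ act by Hopf automorphisms on a connected Hopf algebra $H$ of finite GK dimension. Then $H\#k\Gamma$ has (EC) if and only if $H$ satisfies the conditions of Theorem A.*

The use of Rees rings for this problem goes back to Donkin. The deepest result we import is the Etingof–Kazhdan theorem, stated in §5.

## 2. Two reductions

In this section $k$ is any field. We use throughout the reduction of (EC) to finite-dimensional simple modules [HL, Theorem 2.1], whose proof works over any field. The next two lemmas sharpen [HL, Theorems 2.7 and 4.2] by standard arguments.

**Lemma 2.1.** *Let $A$ be Noetherian, $V$ a finite-dimensional simple module, and $Q$ an AR ideal with $QV=0$. If $E_{A/Q}(V)$ is locally finite, then so is $E_A(V)$.*

*Proof.* Let $M$ be a finitely generated essential extension of $V$. For some $p$ we have $Q^pM\cap V=0$, so $Q^pM=0$. Put $M_i=\{v\in M:Q^iv=0\}$. By hypothesis, $M_1$ is finite-dimensional.

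Write $Q=\sum_{j=1}^sAq_j$. The linear map $M_{i+1}\to M_i^s$, $v\mapsto(q_jv)_j$, has kernel $M_1$. By induction, $M=M_p$ is finite-dimensional. ∎

Taking $Q=\operatorname{Ann}V$ shows that commutative Noetherian algebras have (EC).

**Lemma 2.2.** *A Noetherian Hopf algebra $H$ has (EC) if and only if $E=E_H(k)$ is locally finite. The antipode need not be assumed bijective.*

*Proof.* Let $V$ be finite-dimensional, and let $H$ act on $V^*$ through the antipode. Evaluation $V^*\otimes V\to k$ and coevaluation $k\to V\otimes V^*$ are $H$-linear. They give
$$\operatorname{Hom}_H(-,V\otimes E)\cong\operatorname{Hom}_H(V^*\otimes-,E).$$
So $V\otimes E$ is injective. It contains $V$, and it is locally finite if $E$ is. The converse is trivial. ∎

## 3. The Artin–Rees property for Hopf ideals

In §§3–7, $k$, $H$ and $I$ are as in Theorem A, and $n=\operatorname{GKdim}H$. Let $k=H_0\subseteq H_1\subseteq\cdots$ be the coradical filtration. We use two known facts.

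* **Zhuang's theorem** [Z, §6]. The graded Hopf algebra $G=\operatorname{gr}H$ is a commutative polynomial algebra on $n$ homogeneous generators, of degrees $d_1,\dots,d_n\ge1$. Hence $H$ is a Noetherian domain and each $H_m$ is finite-dimensional.
* **The Hopf–Leray theorem** [MM, §7]. A commutative connected graded bialgebra in characteristic zero is a polynomial algebra on a possibly infinite set of homogeneous generators.

The ideal $I$ is a biideal. Indeed, $\epsilon$ and the composite $H\to H\otimes H\to H/I\otimes H/I$ are algebra maps with commutative targets.

**Theorem 3.1.** *For a biideal $J$ of $H$, the following are equivalent: $\bigcap_pJ^p=0$; $\mathcal R(J)$ is Noetherian; $J$ has the AR property.*

*Proof.* Suppose $J$ has the AR property and $a\in\bigcap J^p$. For some $p$ we have $Ha=Ha\cap J^p\subseteq Ja$. So $(1-j)a=0$ for some $j\in J$, and $a=0$.

It remains to assume $\bigcap J^p=0$ and prove that $\mathcal R(J)$ is Noetherian. Choose a complement $C_{m,p}$ of
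$$(H_{m-1}\cap J^p)+(H_m\cap J^{p+1})\quad\text{in}\quad H_m\cap J^p.$$
The $J$-adic filtration is finite on each $H_m$. So these spaces split both filtrations:
$$H_m=\bigoplus_{m'\le m,\ p\ge 0}C_{m',p},\qquad J^p=\bigoplus_{m\ge 0,\ p'\ge p}C_{m,p'}.$$

We have $\Delta(J^p)\subseteq\sum_aJ^a\otimes J^{p-a}$. Thus no bialgebra structure map raises the total first degree or lowers the total second degree. The components that preserve both degrees therefore make $B=\bigoplus C_{m,p}$ a bigraded bialgebra. It is connected for the first grading. It is commutative because $[H_a,H_b]\subseteq H_{a+b-1}$.

By Hopf–Leray, $B$ is a polynomial algebra, with say $b_m$ generators of first degree $m$. It has the same Hilbert series as $G$, so
$$\prod_{m\ge1}(1-X^m)^{-b_m}=\prod_{i=1}^n(1-X^{d_i})^{-1}.$$
This identity determines the $b_m$ recursively, and gives $\sum b_m=n$. Lifting a bihomogeneous basis of $B^+/(B^+)^2$, we obtain polynomial generators $u_i\in C_{m_i,p_i}$ of $B$, where $1\le i\le n$ and $m_i\ge1$.

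For $\alpha\in\mathbb N^n$, let $u^\alpha$ be the ordered monomial computed in $H$. Put $m(\alpha)=\sum\alpha_im_i$ and $p(\alpha)=\sum\alpha_ip_i$. The monomials of bidegree $(m,p)$ form a basis of another admissible complement $C_{m,p}$. Consequently:

**(P1)** The $u^\alpha$ form a basis of $H$. Those with $m(\alpha)\le m$ span $H_m$, and those with $p(\alpha)\ge p$ span $J^p$.

**(P2)** The difference $u^\alpha u^\beta-u^{\alpha+\beta}$ is a combination of monomials $u^\gamma$ with $m(\gamma)\le m(\alpha+\beta)$ and $p(\gamma)\ge p(\alpha+\beta)$, at least one inequality being strict.

So $\mathcal R(J)$ has basis $\{u^\alpha t^a:0\le a\le p(\alpha)\}$. Filter it by $m(\alpha)$. The associated graded ring is the subalgebra of $G[t]$ generated by the finitely many elements $(\operatorname{gr}u_i)t^a$ with $0\le a\le p_i$. This ring is commutative and affine, so $\mathcal R(J)$ is Noetherian. ∎

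## 4. Iterated differential operator rings

A *left coideal* of a connected bialgebra $K$ is a subspace $L$ with $\Delta L\subseteq K\otimes L$. For such an $L$, put
$$Z(L)=\{z\in K:\Delta z-1\otimes z\in K\otimes L\}\supseteq L.$$
Every nonzero $K$-comodule has a nonzero coinvariant element. Applying this to $L'/L$ gives
$$L\subsetneq L'\text{ left coideals}\quad\Longrightarrow\quad Z(L)\cap L'\not\subseteq L.\tag{4.1}$$
Since $Z(0)=k$, every nonzero left coideal contains $1$.

**Lemma 4.1.** *Let $L$ be a left coideal subalgebra of $K$. If $z\in Z(L)\setminus L$ and $[z,L]\subseteq L$, then $L$ and $z$ generate an Ore extension $L[z;\operatorname{ad}z]$, which is a left coideal subalgebra.*

*Proof.* Write $\Delta z=1\otimes z+\omega$. Put $X_j=\sum_{i\le j}Lz^i$ and $X_{-1}=0$. For $N\ge1$,
$$\Delta(z^N)\equiv1\otimes z^N+N\omega(1\otimes z^{N-1})\pmod{K\otimes X_{N-2}}.\tag{4.2}$$
So every $X_j$ is a left coideal. We must show that the powers of $z$ are left linearly independent over $L$.

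Suppose not, and take $N\ge1$ minimal with $Y=\{a\in L:az^N\in X_{N-1}\}\ne0$. For $a\in Y$, (4.2) gives $\Delta(a)(1\otimes z^N)\in K\otimes X_{N-1}$. Hence $Y$ is a left coideal, and $1\in Y$. So $z^N+bz^{N-1}\in X_{N-2}$ for some $b\in L$. Applying $\Delta$ yields
$$(N\omega+\Delta b-1\otimes b)(1\otimes z^{N-1})\in K\otimes X_{N-2}.$$
By minimality of $N$, the first factor is zero. Thus $Nz+b\in Z(0)=k$, contradicting $z\notin L$. ∎

The next proof counts leading exponents, as in the theory of Newton–Okounkov bodies. For related results on the growth of coideal subalgebras, see [BG].

**Lemma 4.2.** *Assume $\bigcap I^p=0$.*

*(a) A strictly increasing chain of left coideal subalgebras of $H$ has at most $n+1$ terms.*

*(b) Every left coideal subalgebra $L$ equals its closure $\overline L=\bigcap_p(L+I^p)$.*

*(c) For every such $L$, we have $Z(L)\cap I^p\subseteq L$ for large $p$.*

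*Proof.* Use the basis (P1) for $J=I$. Order $\mathbb N^n$ by comparing the tuples $(p(\alpha),-m(\alpha),\alpha_1,\dots,\alpha_n)$ lexicographically. For $a\ne0$, let $\nu(a)$ be the least exponent occurring in $a$. By (P2), $\nu(ab)=\nu(a)+\nu(b)$.

For a subalgebra $L$, let $s=s(L)\le n$ be the dimension of the rational span of $\nu(L\setminus0)$. Put $f_L(m)=\dim(L\cap H_m)$. Then, for some $c>0$,
$$c\,m^s\le f_L(m)\le(m+1)^s.\tag{4.3}$$
For the lower bound, take ordered monomials in $s$ elements of $L$ with linearly independent $\nu$-values. For the upper bound, note that $f_L(m)$ is the number of values of $\nu$ on $L\cap H_m$. These values lie in $\{0,\dots,m\}^n$, and they are determined by $s$ suitably chosen coordinates.

(a) If $X$ is a left coideal of $H$, then $\operatorname{gr}X$ is a graded left coideal of $G$. Passing to $\operatorname{gr}$ preserves strict inclusions.

Let $L\subsetneq L'$ be left coideal subalgebras. Apply (4.1) and Lemma 4.1 in the commutative bialgebra $G$. They give an element of $\operatorname{gr}L'$, of degree at most $e$ say, that is transcendental over $\operatorname{gr}L$. Therefore $f_{L'}((e+1)m)\ge(m+1)f_L(m)$. By (4.3), $s(L')>s(L)$.

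(b) Clearly $\overline L$ is a subalgebra. Let $a\in\overline L$, and write $\Delta a=\sum a_i\otimes b_i$ with the $a_i$ linearly independent. Since $a\in L+I^{2q}$,
$$\Delta a\in I^q\otimes H+H\otimes(L+I^q).$$
For large $q$, the $a_i$ remain independent modulo $I^q$, so $b_i\in L+I^q$. Hence $\overline L$ is a left coideal.

Adding an element of a sufficiently high power of $I$ to $a\neq0$ does not change $\nu(a)$. So $s(\overline L)=s(L)$, and the proof of (a) gives $\overline L=L$.

(c) By the Milnor–Moore theorem, the graded dual of $G$ is the enveloping algebra of an $n$-dimensional Lie algebra, so it is Noetherian. Taking annihilators shows that graded left coideals of $G$ satisfy the descending chain condition. Hence so do left coideals of $H$.

Every subspace between $L$ and $Z(L)$ is a left coideal. So the chain $L+(Z(L)\cap I^p)$ stabilizes. Its stable value lies in $\overline L=L$. ∎

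**Theorem 4.3.** *If $\bigcap I^p=0$, there are left coideal subalgebras $k=L_0\subset\dots\subset L_s=H$ with $L_i=L_{i-1}[z_i;\partial_i]$.*

*Proof.* Let $\pi:H\to H/I$ be the projection and put $\rho=(\mathrm{id}\otimes\pi)\Delta$. For a left coideal subalgebra $L$, define
$$L^\sharp=\rho^{-1}(H\otimes\pi(L)).$$
Coassociativity shows that $L^\sharp$ is a left coideal. It contains both $L$ and $Z(L)\cap I$. Applying $\epsilon\otimes\mathrm{id}$ shows that $L^\sharp\subseteq L+I$. Together with (4.1), these facts give
$$L=L^\sharp\iff Z(L)\cap I\subseteq L.\tag{4.4}$$

Call $L$ *admissible* if $\pi(L)=k$ or $L=L^\sharp$. The subalgebra $k$ is admissible. By Lemma 4.2(a), it suffices to enlarge each admissible $L\ne H$ to an admissible $L[z;\partial]$.

By (4.1) and Lemma 4.2(c), there is a largest $p\ge0$ with $Z(L)\cap I^p\not\subseteq L$. Choose $z\in(Z(L)\cap I^p)\setminus L$, and write $\Delta z=1\otimes z+\omega$.

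*Step 1: $[z,L]\subseteq I^{p+1}$.* For $p=0$ this follows from the definition of $I$. For $p\ge1$, (4.4) and admissibility give $L\subseteq k+I$, and the claim follows.

*Step 2: $[z,L]\subseteq L$.* We show $[z,l]\in L$ for $l\in L\cap H_m$ by induction on $m$, the case $m=0$ being trivial. Write $\Delta l=1\otimes l+\eta$, where $\eta\in H\otimes(L\cap H_{m-1})$. By induction,
$$\Delta[z,l]-1\otimes[z,l]=[1\otimes z,\eta]+[\omega,\Delta l]\in H\otimes L.$$
So $[z,l]\in Z(L)\cap I^{p+1}\subseteq L$. Lemma 4.1 now gives a left coideal subalgebra $L'=L[z;\operatorname{ad}z]$.

*Step 3: $L'$ is admissible.* If $p\ge1$, then $\pi(L')=k$. Suppose $p=0$. Then $Z(L)\cap I\subseteq L$, so $L=L^\sharp$ and $\bar z=\pi(z)$ does not lie in $T=\pi(L)$. By Lemma 4.1 applied in $H/I$, the ring $\pi(L')=T[\bar z]$ is a polynomial ring over $T$.

Let $a\in(L')^\sharp$, and write $\rho(a)=\sum_{i=0}^Nc_i(1\otimes\bar z^i)$ with $c_i\in H\otimes T$. In the identity $(\rho\otimes\mathrm{id})\rho(a)=(\mathrm{id}\otimes\Delta)\rho(a)$, compare coefficients of $1\otimes1\otimes\bar z^N$. This gives
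$$(\rho\otimes\mathrm{id})c_N=(\mathrm{id}\otimes\Delta)c_N.$$
Apply $\epsilon$ to the last factor. We get $\rho(b)=c_N$ for $b=(\mathrm{id}\otimes\epsilon)c_N$, so $b\in L^\sharp=L$. Now $\rho(a-bz^N)$ has degree less than $N$ in $\bar z$. Since $\rho$ is injective, induction on $N$ gives $a\in L'$. ∎

## 5. The Lie bialgebra of $H$

A *universal operation with $c$ cobrackets* is a map between tensor powers of a Lie bialgebra $\mathfrak a$ given by a fixed finite $k$-linear combination of composites of permutations, brackets, and exactly $c$ cobrackets. We regard symmetric powers as direct summands of tensor powers.

A *QUE algebra* is a topologically free Hopf algebra over $k[[\hbar]]$ whose reduction modulo $\hbar$ is an enveloping algebra, as a Hopf algebra.

**Theorem (Etingof–Kazhdan [EK]; see also [EE]).** *There are maps*
$$P_c:S\mathfrak a\otimes S\mathfrak a\to S\mathfrak a,\qquad \Delta_c:S\mathfrak a\to S\mathfrak a\otimes S\mathfrak a\qquad(c\ge0),$$
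*whose components are universal operations with $c$ cobrackets, with the following properties.*

*(i) $P_0$ and $\Delta_0$ are the product and coproduct of $U(\mathfrak a)$, transported by symmetrization.*

*(ii) Let $\mathfrak a$ be a topologically free Lie bialgebra over $k[[\hbar]]$ whose cobracket vanishes modulo $\hbar$. Then the $\hbar$-adic completion $\widehat S\mathfrak a$, with product $\sum P_c$, coproduct $\sum\Delta_c$, and the usual unit and counit, is a QUE algebra $\mathbf Q(\mathfrak a)$.*

*(iii) With $\mathbf Q(f)=\widehat S(f)$, the functor $\mathbf Q$ is an equivalence from these Lie bialgebras to QUE algebras.*

We need a version without $\hbar$. The idea that these formulas become finite under a conilpotency assumption is known; I recall it from Tamarkin's work on quantization. We derive the precise statement needed, using the rescaling from the Drinfeld–Gavarini quantum duality principle.

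**Proposition 5.1.** *There is an $n$-dimensional Lie bialgebra $\mathfrak g$ over $k$, with $\mathfrak g^*$ a nilpotent Lie algebra, such that as algebras*
$$H\cong(S\mathfrak g,*),\qquad a*b=\sum_{c\ge0}P_c(a,b).$$
*For each pair $a,b$, only finitely many terms are nonzero.*

*Proof. Step 1: a QUE algebra.* Lift the generators of $G$ to elements $x_i\in H_{d_i}\cap\ker\epsilon$. The ordered monomials $x^\alpha$ with $\sum\alpha_id_i\le m$ form a basis of $H_m$. Put
$$w_i=d_i-1\ge0,\qquad w(\alpha)=\sum\alpha_iw_i,\qquad|\alpha|=\sum\alpha_i.$$
The coradical filtration gives two estimates.

* The commutator $[x_i,x_j]$ lies in $H_{d_i+d_j-1}\cap\ker\epsilon$. So it is a combination of $x^\gamma$ with $|\gamma|\ge1$ and $w(\gamma)\le w_i+w_j+1-|\gamma|$.
* The element $\Delta x_i-x_i\otimes1-1\otimes x_i$ is a combination of $x^\alpha\otimes x^\beta$ with $\alpha,\beta\ne0$ and $w(\alpha)+w(\beta)\le w_i-1$.

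By the first estimate, reordering a word in the $x_i$ never raises its $w$-weight. Thus the spaces $F_q=\operatorname{span}\{x^\alpha:w(\alpha)\le q\}$ form an algebra filtration.

The algebra $\mathcal U=\bigoplus_qF_q\hbar^q\subseteq H[\hbar]$ is free over $k[\hbar]$ on the ordered monomials in $y_i=\hbar^{w_i}x_i$. By the two estimates, it is a bialgebra over $k[\hbar]$, and modulo $\hbar$ the $y_i$ are primitive and span a Lie algebra $\mathfrak l$. By PBW, $\mathcal U/\hbar\mathcal U=U(\mathfrak l)$. Antipodes lift in formal deformations, so the completion $\widehat{\mathcal U}$ is a QUE algebra.

Concretely, $\widehat{\mathcal U}$ consists of the series $\sum a_q\hbar^q\in H[[\hbar]]$ such that $a_q\in F_q$ and, for each $N$, $a_q\in F_{q-N}$ for almost all $q$. The substitution $\hbar\mapsto2\hbar$ defines a semilinear Hopf automorphism $\theta$ of $\widehat{\mathcal U}$, and
$$\widehat{\mathcal U}[\hbar^{-1}]^\theta=H.\tag{5.1}$$

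*Step 2: descent to $k$.* By (iii), we may identify $\widehat{\mathcal U}=\mathbf Q(\mathfrak a)$. Comparing primitive elements modulo $\hbar$ gives $\mathfrak a/\hbar\mathfrak a=\mathfrak l$.

The universal formulas have coefficients in $k$, so $\mathbf Q$ commutes with twisting scalars by $\hbar\mapsto2\hbar$. By full faithfulness, $\theta=\widehat S(\vartheta)$ for a semilinear Lie bialgebra automorphism $\vartheta$ of $\mathfrak a$. In particular, the closed submodule $\mathfrak a=S^1\mathfrak a$ of $\widehat{\mathcal U}$ is $\theta$-stable.

Let $a=\sum a_q\hbar^q\in\mathfrak a$. Modulo $\hbar^N\widehat{\mathcal U}$, this is a finite sum of $\theta$-eigenvectors with distinct eigenvalues $2^q$. So each term $a_q\hbar^q$ is a limit of elements of $k[\theta]a$, and hence lies in $\mathfrak a$. Apply this to lifts of the $y_i$. We obtain a $k[[\hbar]]$-basis $z_i=\hbar^{w_i}e_i$ of $\mathfrak a$ with $e_i\in H$.

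The structure constants of $\mathfrak a[\hbar^{-1}]$ in the basis $(e_i)$ are $\theta$-fixed, so they lie in $k$. Thus $\mathfrak g=\bigoplus ke_i$ is a Lie bialgebra over $k$.

An element of $\widehat S\mathfrak a[\hbar^{-1}]$ is a sum $\sum c_\alpha z^\alpha$ of commutative monomials, with $c_\alpha\in k((\hbar))$ tending to zero. It is $\theta$-fixed exactly when $c_\alpha\in k\hbar^{-w(\alpha)}$ for all $\alpha$. Since $w(\alpha)\ge0$, such a sum is finite. So (5.1) identifies $H$ with $S\mathfrak g$, with product $\sum P_c$.

*Step 3: finiteness.* Give $e_i$ weight $w_i$. Since $[\mathfrak a,\mathfrak a]\subseteq\mathfrak a$, the bracket of $\mathfrak g$ does not raise weight. Since $\delta(\mathfrak a)\subseteq\hbar\,\mathfrak a\otimes\mathfrak a$, the cobracket strictly lowers weight.

Weights are nonnegative. Hence $P_c(a,b)=0$ for large $c$, and all sufficiently long iterated cobrackets vanish. The latter statement says that $\mathfrak g^*$ is nilpotent. ∎

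Fix such a $\mathfrak g$, and identify $H=(S\mathfrak g,*)$.

## 6. Proof of Theorem A

**Proposition 6.1.** *If $\mathfrak g$ is solvable, then $\bigcap I^p=0$.*

*Proof.* Put $\mathfrak g^0=\mathfrak g$, $\mathfrak g^1=[\mathfrak g,\mathfrak g]$, and $\mathfrak g^{p+1}=[\mathfrak g^1,\mathfrak g^p]$ for $p\ge1$. Then $[\mathfrak g^p,\mathfrak g^q]\subseteq\mathfrak g^{p+q}$. The filtration is finite because $\mathfrak g^1$ is nilpotent.

The cocycle identity $\delta[x,y]=x\cdot\delta y-y\cdot\delta x$ gives
$$\delta(\mathfrak g^p)\subseteq\sum_{a+b=p}\mathfrak g^a\otimes\mathfrak g^b,$$
first for $p=1$ and then by induction. So all universal operations respect the filtration. The induced filtration $\Phi^p$ of $S\mathfrak g$ therefore satisfies $\Phi^p*\Phi^q\subseteq\Phi^{p+q}$. It also satisfies $\bigcap\Phi^p=0$, as one sees from a monomial basis.

The quotient $H/\Phi^1$ is $S(\mathfrak g/\mathfrak g^1)$ with product $\sum P_c$. In this quotient, every composite involving a bracket vanishes. A composite of permutations and at least one cobracket is killed by the final symmetrization, because its last cobracket is antisymmetric. So only $P_0$ survives, and $H/\Phi^1$ is commutative. Hence $I^p\subseteq\Phi^p$ for all $p$. ∎

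**Lemma 6.2.** *The cobracket of $\mathfrak g$ descends to $\mathfrak s=\mathfrak g/\operatorname{rad}\mathfrak g$. For a suitable triangular decomposition $\mathfrak s=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, it has the form $x\mapsto x\cdot r_{\mathfrak s}$ with $r_{\mathfrak s}\in\Lambda^2\mathfrak n_+$.*

*Proof.* Let $\mathfrak d=\mathfrak g\oplus\mathfrak u$ be the Drinfeld double, where $\mathfrak u=\mathfrak g^*$. Let $r\in\mathfrak g\otimes\mathfrak u$ be the canonical element. Recall that $\mathfrak g$ and $\mathfrak u$ are subalgebras, that $r+r_{21}$ is $\mathfrak d$-invariant, and that $\delta x=x\cdot r$ for $x\in\mathfrak g$.

The nilpotent Lie algebra $\mathfrak u$ acts nilpotently on $\mathfrak u$ and on $\mathfrak d/\mathfrak u\cong\mathfrak u^*$. Hence it acts nilpotently on $\mathfrak d$.

Use bars for images in the semisimple Lie algebra $\bar{\mathfrak d}=\mathfrak d/\operatorname{rad}\mathfrak d$. A subalgebra of a semisimple Lie algebra consisting of ad-nilpotent elements lies in the nilradical of a Borel subalgebra. Choose such a nilradical $\mathfrak n\supseteq\bar{\mathfrak u}$.

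The invariant tensor $\bar r+\bar r_{21}$ is a linear combination of the Casimir tensors of the simple factors of $\bar{\mathfrak d}$. The images of these Casimir tensors in $(\bar{\mathfrak d}/\mathfrak n)^{\otimes2}$ are their Cartan parts, which are linearly independent. But $\bar r+\bar r_{21}$ has zero image there. It follows that
$$\bar r=-\bar r_{21}\in(\bar{\mathfrak g}\otimes\bar{\mathfrak u})\cap(\bar{\mathfrak u}\otimes\bar{\mathfrak g})=\mathfrak f\otimes\mathfrak f,\qquad\text{where }\mathfrak f=\bar{\mathfrak g}\cap\bar{\mathfrak u}.$$

The kernel of $\mathfrak g\to\bar{\mathfrak g}$ is a solvable ideal, so $\mathfrak g\to\mathfrak s$ factors through $\bar{\mathfrak g}$. The image of $\mathfrak f$ in $\mathfrak s$ is a subalgebra of ad-nilpotent elements, so it lies in some $\mathfrak n_+$. Let $r_{\mathfrak s}$ be the image of $\bar r$, and project the identity $\delta x=x\cdot r$ to $\mathfrak s\otimes\mathfrak s$. ∎

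Grade $\mathfrak s$ and $U=U(\mathfrak s)$ by root height, so that $\mathfrak n_+$ has positive degrees.

**Proposition 6.3.** *Let $M$ be a $\mathbb Z$-graded $U$-module with $M_i=0$ for large $i$. Then $M$ carries an $H$-module structure whose submodules are exactly the $U$-submodules of $M$, graded or not.*

*Proof.* By Lemma 6.2 and universality, $H$ surjects onto the algebra $H'=(S\mathfrak s,*)$. Identify $S\mathfrak s$ with $U$ by symmetrization. The bracket of $\mathfrak s$ preserves degree, and its cobracket strictly raises degree. Hence
$$a*b=ab+\sum_{j\ge1}\mu_j(a,b),$$
where $\mu_j$ is homogeneous of degree $j$. Separating the associativity identity by degree shows that $a*_tb=ab+\sum t^j\mu_j(a,b)$ is an associative formal deformation of $U$.

The adjoint module $U^{\mathrm{ad}}$ is a direct sum of finite-dimensional modules. By Whitehead's lemma,
$$HH^2(U,U)=H^2(\mathfrak s,U^{\mathrm{ad}})=0.$$
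We can therefore trivialize the deformation order by order. At order $j$, the first remaining term is a Hochschild cocycle that is homogeneous of degree $j$. It is the coboundary of a linear map $U\to U$, and we may replace this map by its degree-$j$ component. The corresponding change of variables removes the term and preserves homogeneity of the later terms.

We obtain $\phi_t=\sum t^j\phi_j$, with $\phi_0=\mathrm{id}$ and $\phi_j$ homogeneous of degree $j$, such that
$$\phi_t(a*_tb)=\phi_t(a)\phi_t(b).$$
Moreover $\phi_t(1)=1$, since $\phi_t(1)$ is an invertible idempotent.

For $a\in H'$ and $v\in M$, define
$$a\bullet v=\sum_{j\ge0}\phi_j(a)v.$$
The sum is finite because the degrees of $M$ are bounded above. The identity for $\phi_t$ shows that this is an $H'$-action.

Clearly $H'\bullet v\subseteq Uv$. Conversely, $U_iv=0$ for large $i$, and for $a\in U_i$ we have
$$av=a\bullet v-\sum_{j\ge1}\phi_j(a)v.$$
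Descending induction on $i$ gives $Uv\subseteq H'\bullet v$. So the two actions have the same cyclic submodules, and hence the same submodules. ∎

**Corollary 6.4.** *If $\mathfrak g$ is not solvable, then conditions (1) and (3) of Theorem A both fail.*

*Proof.* Here $\mathfrak s\ne0$. Apply Proposition 6.3 to a simple ideal of $\mathfrak s$ with the adjoint action. This gives a simple $H$-module of finite dimension at least three.

Next apply it to the dual Verma module of highest weight zero. This module is infinite-dimensional, has finite length, and has a one-dimensional socle. The same is then true over $H$. So it is a finitely generated, infinite-dimensional essential extension of a one-dimensional $H$-module. ∎

**Proof of Theorem A.** Lemma 2.2 gives (1)⇔(2). Theorem 3.1 gives (6)⇔(7)⇔(8). Since $H/I$ is commutative Noetherian, Lemma 2.1 gives (8)⇒(2).

Theorem 4.3 gives (6)⇒(5). Sigurdsson's theorem [GW, Theorem 10.23] says that all primes of an iterated differential operator ring over a commutative Noetherian $\mathbb Q$-algebra are completely prime. This gives (5)⇒(4).

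If $V$ is finite-dimensional and simple, then $H/\operatorname{Ann}V\cong\operatorname{End}_kV$. This is a domain only when $\dim V=1$, so (4)⇒(3).

Finally, each of (1) and (3) forces $\mathfrak g$ to be solvable, by Corollary 6.4. Each therefore implies (6), by Proposition 6.1. ∎

## 7. Consequences and an example

**Proof of Corollary C.** (a) An $n$-step iterated Hopf Ore extension of $k$ is connected of GK dimension $n$ [BOZZ]. If it is of derivation type, it satisfies (5). A connected graded Hopf algebra is connected as a coalgebra. It satisfies (6), because $I$ lies in positive degrees.

(b) A skew group ring of a polycyclic-by-finite group over a Noetherian ring is Noetherian [MR, 1.5.12]. In particular, $A=H\#k\Gamma$ is Noetherian.

Suppose $A$ has (EC). Since $A$ is free as a right $H$-module, the locally finite module $E_A(k)$ is injective over $H$. It therefore contains $E_H(k)$, and (2) holds.

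Conversely, suppose $H$ satisfies the conditions of Theorem A. Let $V$ be a finite-dimensional simple $A$-module. Its $H$-socle is $\Gamma$-stable, so $V$ is a direct sum of one-dimensional $H$-modules. Thus $J=\operatorname{Ann}_HV$ is $\Gamma$-stable, contains $I$, and satisfies $H/J\cong k^s$ for some $s$.

The Rees rings of $IA\subseteq A$ and $JA/IA\subseteq A/IA$ are $\mathcal R(I)\#k\Gamma$ and $\mathcal R(J/I)\#k\Gamma$. Both are Noetherian. Applying Lemma 2.1 twice, it suffices to prove (EC) for $A/JA=k^s\#k\Gamma$. This is a finite product of matrix algebras over group algebras of finite-index subgroups of $\Gamma$. It has (EC) by the group algebra theorem [Do1, Mu]. ∎

**Example.** Solvability of the Lie algebra of primitive elements does *not* imply (EC). So the necessity in Theorem A cannot be obtained by restricting to the enveloping algebra of the primitives.

Let $U=U(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$, with standard generators $e_i,h_i,f_i$ for $i=1,2$. Give it the coproduct obtained from an abelian Drinfeld twist:
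$$\Delta'=\exp(\operatorname{ad}(e_1\otimes e_2))\circ\Delta.$$
The derivation in the exponent is locally nilpotent, so $\Delta'$ takes values in $U\otimes U$. Assigning degrees $1,2,3$ to $e_i,h_i,f_i$ gives a bialgebra filtration beginning with $k$. Hence $(U,\Delta')$ is a connected Hopf algebra. It fails (3), so it fails (EC).

The elements $e_1,e_2,h_1-h_2$ are $\Delta'$-primitive, and they span the stabilizer of $e_1\wedge e_2$. Conversely, let $x$ be the component of lowest height of a nonzero $\Delta'$-primitive element. Then $x$ is $\Delta$-primitive, so $x\in\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Antisymmetrizing the primitivity equation two degrees higher gives $x\cdot(e_1\wedge e_2)=0$. Subtracting $x$ and repeating shows that the primitive Lie algebra is $\operatorname{span}(e_1,e_2,h_1-h_2)$, which is solvable.

## 8. Proof of Theorem B

Now $k$ is any field, and $A=R[x;\sigma,\delta]$, with $xr=\sigma(r)x+\delta(r)$. For $r\in R$, put $w_r=xr-rx$. We claim that, for $r,s\in R$,
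$$w_rs=\sigma(s)w_r,\qquad xw_r=w_{\sigma r}x+w_{\delta r},\qquad w_{\sigma r}w_s=w_{\sigma s}w_r.\tag{8.1}$$
The first identity follows from $w_rs=[xs,r]$, and the second from $xw_r=[x,xr]$. Using both gives the third:
$$w_{\sigma r}w_s=(w_{\sigma r}x)s-\sigma(s)(w_{\sigma r}x)=xw_rs-\sigma(s)xw_r=w_{\sigma s}w_r.$$

Let $W=\sum_rRw_r$. It is a finitely generated left $R$-module, because it lies in $R+Rx$. By (8.1), the commutator ideal of $A$ is $C=AWA=WA$.

**Step 1: the ring $D=\bigoplus_{p\ge0}W^pt^p$, with $W^0=R$, is right Noetherian.** The argument is modelled on Zhang twists. Let $T=R[X_r:r\in R]$ be a commutative polynomial ring. Define a graded left $R$-linear surjection $\psi:T\to D$ by
$$\psi(X_{r_1}\cdots X_{r_p})=w_{r_1}w_{\sigma^{-1}r_2}\cdots w_{\sigma^{1-p}r_p}\,t^p.$$
By the third identity of (8.1), the right side is symmetric in the $r_i$, so $\psi$ is well defined. For $f$ homogeneous of degree $p$,
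$$\psi(fs)=\psi(f)\sigma^{-p}(s),\qquad\psi(fX_r)=\psi(f)\,w_{\sigma^{-p}r}t.$$

Thus $\ker\psi$ is an ideal, and taking inverse images embeds the poset of graded right ideals of $D$ in the poset of ideals of $T/\ker\psi$. This commutative $R$-algebra is generated by its degree-one part, which is isomorphic to $W$. It is therefore Noetherian. So the $\mathbb N$-graded ring $D$ has the ascending chain condition on graded right ideals, and hence is right Noetherian.

**Step 2: $\mathcal R(C)$ is Noetherian.** This ring is generated by $D$ and $x$. The defining relation of $A$, the second identity of (8.1), and bijectivity of $\sigma$ give $D+Dx=D+xD$. A ring generated by a right Noetherian subring and one element with this property is right Noetherian [MR, 1.2.10].

The same argument applies to $A^{\mathrm{op}}=R[x;\sigma^{-1},-\delta\sigma^{-1}]$. So $\mathcal R(C)$ is also left Noetherian.

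**Step 3: $A$ has (EC).** Let $V$ be a finite-dimensional simple $A$-module. If $CV=0$, then $E_A(V)$ is locally finite by Step 2 and Lemma 2.1, since $A/C$ is commutative Noetherian.

Otherwise $V=CV=WV$. Put $J=\operatorname{Ann}_RV$. For $s\in J$,
$$\sigma(s)V=\sigma(s)WV=WsV=0.$$
Then $\delta(s)=xs-\sigma(s)x$ also kills $V$. So $J$ is stable under $\sigma$ and $\delta$, and $\sigma(J)=J$ because $J$ has finite codimension. As in [HL, Lemma 3.1], $JA$ is an ideal whose Rees ring $\mathcal R(J)[x;\sigma,\delta]$ is Noetherian.

The quotient $A/JA=(R/J)[x;\sigma,\delta]$ is affine, Noetherian, and free of finite rank as a right $k[x]$-module. Left multiplication embeds it in a matrix algebra over $k[x]$, so it is PI.

Over a Noetherian PI algebra, finitely generated essential extensions of simple modules have finite length [J]. Over an affine PI algebra, simple modules are finite-dimensional [MR, 13.10.3]. So $A/JA$ has (EC). By Lemma 2.1, $E_A(V)$ is locally finite. ∎
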